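\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The existential hierarchy of Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$.
For every $n$ we construct an existentially definable subset of $k((t))^{n+2}$ that is not a Boolean combination of projections with fibers of dimension at most~$n$, even when the Cartier operators are added to the language.
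Hence no family of existential predicates of bounded dimension yields quantifier elimination for $k((t))$, whereas in characteristic zero dimension~$0$ suffices.
For predicates expressing the existence of rational points in projective families, we extend the result to all algebraically closed residue fields of characteristic~$p$.
We also show that such predicates give no elimination for the fields $\F_q((t))$ that is uniform in~$q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The definable sets of the classical discretely valued fields of characteristic zero have a simple description.
Over $\mathbb{Q}_p$, by Macintyre's theorem \cite{Mac76}, each of them is a Boolean combination of conditions saying that the value of a polynomial is an $r$-th power.
The same holds over $\mathbb{C}((t))$ (see for instance \cite{CU26}, Fact~3.3).
In geometric terms, the existence of rational points in a family of varieties of any dimension can be read off from finitely many families of dimension zero.

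No such description is known for $K=k((t))$ with $k$ perfect of characteristic $p>0$.
A first new feature is that every $g\in K$ has a unique expansion
\[
 g=\lambda_0(g)^p+t\lambda_1(g)^p+\dots+t^{p-1}\lambda_{p-1}(g)^p .
\]
The Cartier operators $\lambda_c$ are definable but not algebraic, so one adds them to the language, as one does for separably closed valued fields \cite{Hon16}.
One can then ask for a Macintyre language for~$K$.
Do predicates for roots of polynomials in one variable suffice to eliminate quantifiers?
If not, is it enough to add predicates for rational points on curves, or on varieties of some other fixed dimension?

Several results point in a positive direction.
Tame valued fields satisfy Ax--Kochen--Ershov principles \cite{Kuh16}.
For certain tame and separably tame fields with finite residue field, Anscombe and Boissonneau \cite{AB26} obtain elimination results in terms of Galois formulas and $\lambda$-functions.
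For $K$ itself much is known about existential sentences (\cite{DS03}, \cite{AF16}, \cite{ADF23}) and about the structure of $K$ as a valued module (\cite{DK02}, \cite{Roh03}).
On the negative side, Kuhlmann \cite{Kuh01} used additive polynomials in several variables to show that the axioms suggested by characteristic zero are incomplete for $\F_p((t))$.
Closest to our question is the work of Daans, Dittmann and Fehm \cite{DDF21}.
They measure an existential formula by the dimension of the fibers of the corresponding projection, and show that tuples of $p$-th powers can require many quantifiers.
Those sets, however, are quantifier free once the $\lambda_c$ are available.

In this article we show that no fixed dimension suffices.
Denote by $\cB_n$ the class of Boolean combinations of sets obtained as follows: we take a projection with fibers of dimension at most~$n$, and substitute terms in the $\lambda_c$ for its free variables (Definition~\ref{def:projection}).
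We construct explicit existentially definable sets $S_m\subseteq K^m$ and prove the following (Theorem~\ref{thm:main}).
If $k$ is algebraically closed and uncountable, then
\[
 S_{n+2}\notin\cB_n\qquad\text{for every } n\ge 0 .
\]
In particular, the hierarchy $\cB_0\subseteq\cB_1\subseteq\cdots$ does not stabilize.
As a consequence, $K$ does not eliminate quantifiers after adding the $\lambda_c$, all root predicates, and any family of existential predicates with a bounded number of quantifiers (Corollary~\ref{cor:language}).
If we only allow projections coming from projective families, the result holds for every algebraically closed~$k$ of characteristic~$p$.
In that setting it also excludes a description of $S_{n+2}$ that is valid over all the fields $\F_q((t))$ at once (Theorem~\ref{thm:projective}).

None of this uses resolution of singularities.
We do not settle whether $K$ is decidable or model complete.
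Neither do we treat a single fixed finite residue field, or formulas in which quantifiers over the value group are applied after the Boolean operations.

Let us outline the proof.
In Section~\ref{sec:level} we attach to $x\in K^m$ an integer $\ell(x)$, its level, and let $S_m$ be the set of points of odd level.
The idea of looking for the obstruction among additive equations goes back to \cite{Kuh01}.
Our level is invariant under a power of Frobenius, and this removes the Cartier operators from any putative description of~$S_m$.
In Section~\ref{sec:generic} we introduce generic points of a given level.
The central claim is that a projection of fiber dimension at most $m-2$ which contains the generic points of level~$j$ also contains those of level $j+1$.
For this we show in Section~\ref{sec:deformation} that a witness of small transcendence degree can be deformed along at least one direction in~$K^m$.
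We have no control over this direction, but in Section~\ref{sec:raising} we prove that every direction can be used to raise the level.
Since finitely many monotone conditions cannot detect parity, the theorem follows in Section~\ref{sec:main}.
Section~\ref{sec:comparison} transfers it to smaller residue fields.

\section{Background on Laurent series and definable sets}\label{sec:background}

Let $k$ be a perfect field of characteristic $p>0$.
We set $K=k((t))$ and $\cO=k[[t]]$, and write $v:K\to\Z\cup\{\infty\}$ for the $t$-adic valuation.
The coefficient of $t^e$ in $g\in K$ is denoted by $g[e]$.
The Cartier operators are then given by
\begin{equation}\label{eq:lambda}
 (\lambda_cg)[e]=g[pe+c]^{1/p},\qquad 0\le c<p .
\end{equation}
They are additive, preserve $\cO$, and satisfy $\lambda_c(gh^p)=\lambda_c(g)h$.
A \emph{$\lambda$-term} is a function $K^m\to K$ built from the coordinates and from constants in~$K$ by ring operations and the~$\lambda_c$.
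Its \emph{depth} is the maximal number of nested Cartier operators in it.

\begin{definition}\label{def:projection}
A subset $A\subseteq K^m$ is an \emph{$n$-projection} if it has the form
\[
 A=\bigl\{x \bigm| \exists\, y\in K^l:\ (x,y)\in X(K),\ \bigl(v(g_1(x,y)),\dots,v(g_d(x,y))\bigr)\in D\bigr\}.
\]
Here $X\subseteq\A^m_K\times\A^l_K$ is a closed subscheme such that all fibers of $X\to\A^m_K$ have dimension at most~$n$, the $g_i$ are polynomials over~$K$, and $D$ is an arbitrary subset of $(\Z\cup\{\infty\})^d$.

We denote by $\cB_n$ the class of finite Boolean combinations of sets $\tau^{-1}(A)$, where $\tau$ is a tuple of $\lambda$-terms and $A$ is an $n$-projection.
\end{definition}

An existential formula with $n$ quantifiers in the one-sorted language of valued fields, with parameters in~$K$, defines an $n$-projection.
As there is no bound on~$l$, any number of further quantifiers over roots of monic polynomials is allowed as well.
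We also recall that
\begin{equation}\label{eq:valuation}
 v(g)\le v(g')\quad\Longleftrightarrow\quad \exists\, h\in K:\ h^2+gh=tg'^2 .
\end{equation}
Indeed, one implication is Hensel's lemma and the other follows from the parity of the valuations.

For $x\in K^m$ and a power $q$ of~$p$ we write $x^q$ for the tuple of $q$-th powers.

\begin{lemma}\label{lem:terms}
Let $\tau$ be a tuple of $\lambda$-terms of depth at most~$N$ and let $M\ge N$.
Then $x\mapsto\tau(x^{p^M})$ is a polynomial map over~$K$.
The preimage of an $n$-projection under this map is an $n$-projection.
\end{lemma}

\begin{proof}
By induction on the term, a $\lambda$-term of depth $N'\le M$ evaluated at $x^{p^M}$ is a polynomial in $x^{p^{M-N'}}$.
For the Cartier operators the induction step is the identity
\[
 \lambda_c\Bigl(\sum_\beta g_\beta x^{p\beta}\Bigr)=\sum_\beta\lambda_c(g_\beta)x^\beta .
\]
The second assertion holds because a bound on the dimension of the fibers is stable under base change.
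\end{proof}

\section{The level function}\label{sec:level}

Fix $m\ge 1$.
We write points of $K^m$ as $x=(x_0,\dots,x_{m-1})$ and read the indices modulo~$m$.
Thus $x_\nu$ is defined for every $\nu\ge0$.

\begin{definition}
For $s\ge1$ and $x\in K^m$ we set
\[
 \rho_s(x)=\sum_{\nu\ge0}x_\nu\bigl[p^\nu(1-ps)\bigr]^{1/p^\nu}\ \in k .
\]
The \emph{level} $\ell(x)$ is the largest $s$ with $\rho_s(x)\ne0$, or $0$ if there is no such~$s$.
We put
\[
 S_m=\{x\in K^m\mid \ell(x)\text{ is odd}\}.
\]
\end{definition}

All exponents $p^\nu(1-ps)$ are negative.
Hence the sums are finite, and for a given~$x$ almost all $\rho_s(x)$ vanish.
The maps $\rho_s$ are additive and vanish on $\cO^m$.

\begin{lemma}\label{lem:frobenius}
We have $\ell(x^{p^m})=\ell(x)$ for all $x\in K^m$.
\end{lemma}

\begin{proof}
Since $1-ps$ is prime to~$p$, the summands of $\rho_s(x^{p^m})$ with $\nu<m$ are zero.
For $\nu\ge m$ the $\nu$-th summand equals
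\[
 x_\nu\bigl[p^{\nu-m}(1-ps)\bigr]^{1/p^{\nu-m}} .
\]
As $x_\nu=x_{\nu-m}$, we obtain $\rho_s(x^{p^m})=\rho_s(x)$.
\end{proof}

\begin{proposition}\label{prop:definable}
The set $S_m$ is a $pm$-projection.
It is defined by an existential formula in the language of rings with a constant for~$t$, and this formula does not depend on~$k$.
\end{proposition}

\begin{proof}
For $a\ge0$ the operator $\lambda_0$ maps $t^{-a}\cO$ into $t^{-\lfloor a/p\rfloor}\cO$.
Therefore the endomorphism $(z_i)_i\mapsto(\lambda_0z_{i+1})_i$ of $(K/\cO)^m$ is locally nilpotent.
It follows that the system
\[
 z_i-\lambda_0(z_{i+1})\equiv x_i \pmod{\cO},\qquad i\in\Z/m\Z,
\]
has a unique solution modulo $\cO^m$, and that $z_0\equiv\sum_{\nu\ge0}\lambda_0^\nu(x_\nu)$ in $K/\cO$.
By~\eqref{eq:lambda} this gives
\[
 (\lambda_1z_0)[-s]=\rho_s(x)^{1/p}\qquad\text{for all } s\ge1 .
\]
So $x$ lies in $S_m$ precisely when $v(\lambda_1z_0)$ is negative and odd.

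We now use the elements $y_{i,c}=\lambda_c(z_i)$ as unknowns.
Then $x\in S_m$ if and only if there are $y_{i,c}\in K$, for $i\in\Z/m\Z$ and $0\le c<p$, such that $v(y_{0,1})$ is negative and odd and
\[
 v\Bigl(\sum_{c=0}^{p-1}t^cy_{i,c}^p-y_{i+1,0}-x_i\Bigr)\ge0\qquad\text{for all } i .
\]
This is a $pm$-projection.
The condition on $y_{0,1}$ says that $v(tw^2y_{0,1})=0$ for some $w\in\cO$.
The second assertion thus follows from~\eqref{eq:valuation}.
\end{proof}

\section{Generic points}\label{sec:generic}

From here to the end of Section~\ref{sec:main} we assume that $k$ is algebraically closed and uncountable.
We fix a countable algebraically closed subfield $k_0\subseteq k$ and set $K_0=k_0((t))$.
We also fix an integer $r\ge0$ and put
\[
 b=p^m(r+1),\qquad a=2b .
\]
For $0\le j\le r+1$ consider the group
\[
 C_j=\{x\in(t^{-a}\cO)^m\mid\ell(x)\le j\}.
\]

Among the coefficients $x_i[e]$ with $0\le i<m$ and $e\ge-a$, we call those of the form $x_0[1-ps]$ with $s>j$ \emph{$j$-bound}, and all others \emph{$j$-free}.
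If $1-ps<-a$, then $\rho_s$ vanishes on $(t^{-a}\cO)^m$.
Otherwise the equation $\rho_s(x)=0$ expresses $x_0[1-ps]$ in terms of coefficients whose exponent is divisible by~$p$, and these are $j$-free.
Hence the $j$-free coefficients of a point of $C_j$ can be prescribed arbitrarily, and they determine the point.

\begin{definition}
A point of $C_j$ is \emph{generic} if its $j$-free coefficients are algebraically independent over~$k_0$.
\end{definition}

We say that an $n$-projection is \emph{defined over} $K_0$ if the equations of~$X$ and the polynomials $g_i$ in Definition~\ref{def:projection} have coefficients in~$K_0$.

\begin{lemma}\label{lem:generic}
Generic points of $C_j$ exist, and they have level~$j$.
An $n$-projection defined over $K_0$ contains either all of them or none.
\end{lemma}

\begin{proof}
There are countably many $j$-free coefficients and $k$ has uncountable transcendence degree over~$k_0$, so generic points exist.
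Let $x$ be one of them.
If $j\ge1$, the coefficient $x_0[1-pj]$ is $j$-free and thus transcendental over the other summands of $\rho_j(x)$.
Hence $\rho_j(x)\ne0$ and $\ell(x)=j$.

Let $x'$ be another generic point.
The field $k$ has the same transcendence degree over each of its countable subfields.
We therefore find $\sigma\in\Aut(k/k_0)$ taking the $j$-free coefficients of~$x$ to those of~$x'$.
Acting on coefficients, $\sigma$ defines an automorphism of the valued field $K$ over~$K_0$.
It preserves $C_j$, so $\sigma(x)=x'$.
It also preserves every $n$-projection defined over~$K_0$.
\end{proof}

\section{Deformation of witnesses}\label{sec:deformation}

The residue field of $K$ is perfect and has no nonzero derivations.
A subfield of small transcendence degree that contains the coordinates of a generic point behaves differently.
The following count is in the spirit of the lower bounds for tuples of $p$-th powers in \cite{DDF21}.

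\begin{lemma}\label{lem:imperfect}
Let $x$ be a generic point of $C_j$ and let $E$ be a field with $K_0(x)\subseteq E\subseteq K$ and $\trdeg(E/K_0)\le 2m-2$.
Denote by $\kappa\subseteq k$ the residue field of~$E$.
Then one of the elements $x_0[-a],\dots,x_{m-1}[-a]$ of $\kappa$ is not a $p$-th power in~$\kappa$.
\end{lemma}

\begin{proof}
Set $V=E\cap\cO$.
The element $u_i=t^ax_i$ lies in~$V$ and has residue $x_i[-a]$.
Suppose that all these residues are $p$-th powers in~$\kappa$, and choose $w_i\in V$ with $u_i\equiv w_i^p$ modulo~$t$.
The series $w_i^p$ lies in $k[[t^p]]$.
Hence $(u_i-w_i^p)/t\in V$ has residue $u_i[1]=x_i[1-a]$.

It follows that $\kappa$ contains the $2m-1$ elements
\[
 x_0[-a],\dots,x_{m-1}[-a],\qquad x_1[1-a],\dots,x_{m-1}[1-a].
\]
Since $p$ divides~$a$, they are all $j$-free, hence algebraically independent over~$k_0$.
Their lifts to~$V$ are then algebraically independent over~$K_0$.
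This contradicts the bound on $\trdeg(E/K_0)$.
\end{proof}

\begin{proposition}\label{prop:deformation}
In the situation of Lemma~\ref{lem:imperfect} there are $\omega^{(1)},\omega^{(2)},\ldots\in\cO^m$ with the following properties.
\begin{enumerate}
\item[(i)] One of the coordinates of $\omega^{(1)}$ is a unit.
\item[(ii)] For every $z\in t\cO$ there is a $K_0$-embedding $\theta_z:E\to K$ which preserves~$v$ and satisfies
\[
 \theta_z(x)=x+t^{-a}\sum_{d\ge1}\omega^{(d)}z^d .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:imperfect} there are an index~$i$ and a derivation $\partial$ of $\kappa$ with $\partial(x_i[-a])\ne0$.
As $k_0$ is perfect, $\partial$ vanishes on~$k_0$.
For the same reason $\kappa$ is separable, hence formally smooth, over~$k_0$ (\cite{Mat86}, Theorems~26.3 and~26.9).
The homomorphism $\mathrm{id}+Z\partial:\kappa\to\kappa[Z]/(Z^2)$ therefore lifts to a $k_0$-homomorphism
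\[
 \delta:\kappa\longrightarrow\kappa[[Z]].
\]

Let $\hat V$ be the closure of $V=E\cap\cO$ in~$\cO$.
This is a complete discrete valuation ring with uniformizer~$t$ and residue field~$\kappa$.
By formal smoothness again, it has a coefficient field containing~$k_0$.
We obtain an isomorphism $\hat V\cong\kappa[[t]]$ of $k_0[[t]]$-algebras.
Applying $\delta$ to the coefficients with respect to this isomorphism defines a homomorphism of $k_0[[t]]$-algebras
\[
 \Theta:\hat V\longrightarrow\kappa[[t,Z]]\cong\hat V[[Z]]
\]
which is the identity modulo~$Z$.
We define $\omega^{(d)}\in\hat V^m\subseteq\cO^m$ by
\[
 \Theta(t^ax)=t^ax+\sum_{d\ge1}\omega^{(d)}Z^d .
\]
The residue of $\omega^{(1)}_i$ is $\partial(x_i[-a])$, which proves~(i).

For $z\in t\cO$, substituting $Z=z$ yields a homomorphism of $k_0[[t]]$-algebras $\theta_z:\hat V\to\cO$ that is congruent to the inclusion modulo~$t$.
It fixes $t$ and takes units to units.
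So it preserves~$v$ and extends to the fields of fractions.
Its restriction to~$E$ is as required in~(ii).
\end{proof}

\section{Raising the level}\label{sec:raising}

Let $P$ be the $k$-vector space with basis $t^{-1},\dots,t^{-b}$.
We view it as the algebraic group $\mathbb{G}_a^b$.

We will use that a closed subgroup $G$ of a vector group $k^N$ is the common zero set of a family of polynomials of the form $\sum_{s,\mu}\gamma_{s,\mu}X_s^{p^\mu}$.
Indeed, the quotient $k^N/G$ is again a vector group, and every additive function on $k^N$ has this form (\cite{Spr98}, Theorem~3.4.7 and Proposition~3.3.5).

\begin{lemma}\label{lem:line}
Let $\omega\in\cO^m$ have a coordinate which is a unit, and let $1\le J\le r+1$.
For every $c\in k$ there is $f\in P$ such that
\[
 \rho_J(f\omega)=c\qquad\text{and}\qquad\rho_s(f\omega)=0\quad\text{for all } s>J .
\]
\end{lemma}

\begin{proof}
For $s>b$ we have $\rho_s(f\omega)=0$ for all $f\in P$.
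Let $G$ be the image of the map
\[
 P\longrightarrow k^{b-J+1},\qquad f\longmapsto\bigl(\rho_s(f\omega)\bigr)_{J\le s\le b}.
\]
After raising the coordinates of~$f$ to a sufficiently high power of~$p$, which is a bijection of~$P$, this map is a homomorphism of algebraic groups.
Hence $G$ is a closed subgroup.
We have to show that it contains the $X_J$-axis.

Suppose it does not.
Then there is a polynomial
\[
 \sum_{\mu\ge0}\sum_{s=J}^b(\alpha_{s,\mu}X_s)^{p^\mu}
\]
which vanishes on~$G$ and has $\alpha_{J,\mu}\ne0$ for some~$\mu$.
We set
\[
 h_\mu=\sum_{s=J}^b\alpha_{s,\mu}t^{ps-1}\in t\cO
\]
for $\mu\ge0$, and $h_\mu=0$ for $\mu<0$.
Almost all $h_\mu$ are zero.
The definition of $\rho_s$ gives, for every $x\in K^m$,
\[
 \sum_{s=J}^b\alpha_{s,\mu}\rho_s(x)=\sum_{\nu\ge0}\bigl((h_\mu^{p^\nu}x_\nu)[0]\bigr)^{1/p^\nu}.
\]
We insert $x=f\omega$, raise to the power $p^\mu$, sum over~$\mu$, and collect the terms with $\mu-\nu=d$.
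This yields
\begin{equation}\label{eq:relation}
 \sum_{d\in\Z}\bigl((g_df)[0]\bigr)^{p^d}=0\quad\text{for all } f\in P,
 \qquad\text{where}\quad g_d=\sum_{\nu\ge0}\omega_\nu h_{d+\nu}^{p^\nu}\in t\cO .
\end{equation}
The sum in~\eqref{eq:relation} is finite because $v(g_d)>b$ for almost all~$d$.
Take $f=\gamma t^{-e}$ with $1\le e\le b$ and $\gamma\in k$.
Then $\sum_d(g_d[e]\gamma)^{p^d}=0$ for all $\gamma$ in the infinite field~$k$, so all $g_d[e]$ vanish.
We conclude that
\begin{equation}\label{eq:large}
 v(g_d)>b\qquad\text{for all } d\in\Z .
\end{equation}

Now let $\beta=\min_\mu v(h_\mu)$.
Since some $\alpha_{J,\mu}$ is nonzero, we have $1\le\beta<pJ$.
Put
\[
 \beta'=\min_{\nu\ge0}\bigl(v(\omega_\nu)+p^\nu\beta\bigr).
\]
One of $\omega_0,\dots,\omega_{m-1}$ is a unit, so $\beta'\le p^{m-1}\beta<p^mJ\le b$.
Let $\mu^*$ be the \emph{largest} index with $v(h_{\mu^*})=\beta$, and let $\nu^*$ be the \emph{smallest} index at which the minimum $\beta'$ is attained.
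We examine the summands of $g_d$ for $d=\mu^*-\nu^*$.
The summand with $\nu=\nu^*$ has valuation~$\beta'$.
For $\nu<\nu^*$ the valuation is at least $v(\omega_\nu)+p^\nu\beta$, which exceeds $\beta'$ by the choice of~$\nu^*$.
For $\nu>\nu^*$ we have $d+\nu>\mu^*$ and thus $v(h_{d+\nu})>\beta$, so the valuation again exceeds~$\beta'$.
Hence $v(g_d)=\beta'<b$, in contradiction to~\eqref{eq:large}.
\end{proof}

\begin{proposition}\label{prop:monotone}
Let $n\le m-2$ and let $A\subseteq K^m$ be an $n$-projection defined over~$K_0$.
Let $0\le j\le r$.
If $A$ contains the generic points of $C_j$, then it contains the generic points of $C_{j+1}$.
\end{proposition}

\begin{proof}
Let $x$ be a generic point of $C_j$ and let $y\in K^l$ be a witness for $x\in A$ as in Definition~\ref{def:projection}.
By the bound on the fibers, $E=K_0(x,y)$ has transcendence degree at most $m+n\le2m-2$ over~$K_0$.
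We apply Proposition~\ref{prop:deformation} to~$E$ and write $\omega=\omega^{(1)}$.

For $f\in P$ the element $z=t^af$ lies in $t\cO$.
We set
\[
 x(f)=\theta_z(x)=x+f\omega+\sum_{d\ge2}t^{a(d-1)}f^d\omega^{(d)} .
\]
Since $\theta_z$ fixes $K_0$ and preserves~$v$, the tuple $\theta_z(y)$ is a witness for $x(f)$.
So $x(f)\in A$ for all $f\in P$.
By Lemma~\ref{lem:generic} it suffices to find $f$ such that $x(f)$ is a generic point of $C_{j+1}$.

As $a=2b$, we have $v(t^{a(d-1)}f^d)\ge b(d-2)$.
This has two consequences.
First, each coefficient of $x(f)$ is a polynomial function of $f\in P$.
Second, $x(f)\equiv x+f\omega$ modulo $\cO^m$.
In particular $x(f)\in(t^{-a}\cO)^m$ and
\[
 \rho_s(x(f))=\rho_s(f\omega)\qquad\text{for all } s>j .
\]

Consider the closed subgroup
\[
 H=\{f\in P\mid\rho_s(f\omega)=0\text{ for all } s>j+1\}
\]
with its reduced structure, and let $H^\circ$ be its identity component.
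For $f\in H^\circ$ we have $x(f)\in C_{j+1}$.
For a sufficiently large power $q$ of~$p$,
\[
 \eta(f)=\rho_{j+1}(x(f))^q=\rho_{j+1}(f\omega)^q
\]
is an additive regular function on~$P$.
By Lemma~\ref{lem:line} it maps $H$ onto~$k$.
Since $H^\circ$ has finite index in~$H$, the function $\eta$ is nonzero on~$H^\circ$.

Denote by $\xi$ the family of the $j$-free coefficients of $x(f)$, viewed as elements of the integral domain $k[H^\circ]$.
We claim that $\xi$ and $\eta$ together are algebraically independent over~$k_0$.
Suppose that $Q(\xi,\eta)=0$ for a nonzero polynomial $Q$ over~$k_0$.
As $\eta\ne0$, we may divide by a power of the last variable and assume that $Q(-,0)\ne0$.
Evaluation at $f=0$ then gives a nontrivial relation among the $j$-free coefficients of $x(0)=x$.
This is impossible because $x$ is generic.

There are only countably many nonzero polynomials $Q$ over~$k_0$ in these variables.
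An irreducible variety over the uncountable field~$k$ is not a countable union of proper closed subsets.
Hence there is $f\in H^\circ$ at which none of the functions $Q(\xi,\eta)$ vanishes.
For this~$f$, the $j$-free coefficients of $x(f)$ and $\rho_{j+1}(x(f))$ are algebraically independent over~$k_0$.
The only coefficient that is $(j+1)$-free but not $j$-free is $x(f)_0[1-p(j+1)]$.
It differs from $\rho_{j+1}(x(f))$ by an element that is algebraic over the $j$-free coefficients.
Therefore $x(f)$ is a generic point of $C_{j+1}$.
\end{proof}

\section{Failure of quantifier elimination}\label{sec:main}

\begin{proposition}\label{prop:pair}
Let $m\ge n+2$ and let $A_1,\dots,A_r\subseteq K^m$ be $n$-projections.
Then there are $x,x'\in K^m$ with $\ell(x')=\ell(x)+1$ such that for every~$i$
\[
 x\in A_i\quad\Longleftrightarrow\quad x'\in A_i .
\]
\end{proposition}

\begin{proof}
The definitions of the $A_i$ involve finitely many Laurent series.
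We choose $k_0$ so that it contains all their coefficients, and use the given~$r$ in the constructions of Section~\ref{sec:generic}.
For $0\le j\le r+1$ let $I_j$ be the set of indices~$i$ such that $A_i$ contains the generic points of~$C_j$.
By Proposition~\ref{prop:monotone},
\[
 I_0\subseteq I_1\subseteq\dots\subseteq I_{r+1}\subseteq\{1,\dots,r\}.
\]
Hence $I_j=I_{j+1}$ for some~$j$.
By Lemma~\ref{lem:generic}, generic points $x$ of $C_j$ and $x'$ of $C_{j+1}$ have the required properties.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$ and let $K=k((t))$.
For $m\ge n+2$, the existentially definable set $S_m\subseteq K^m$ does not belong to~$\cB_n$.
In particular,
\[
 \cB_n\subsetneq\cB_{p(n+2)}\qquad\text{for all } n\ge0 .
\]
\end{theorem}

\begin{proof}
Suppose that $S_m$ is a Boolean combination of finitely many sets $\tau_i^{-1}(A_i)$ as in Definition~\ref{def:projection}.
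Let $M$ be a multiple of~$m$ that bounds the depths of the~$\tau_i$.
By Lemma~\ref{lem:frobenius}, $S_m$ is its own preimage under $x\mapsto x^{p^M}$.
Lemma~\ref{lem:terms} then shows that $S_m$ is a Boolean combination of finitely many $n$-projections.
Proposition~\ref{prop:pair} provides two points that these projections do not separate and whose levels have different parity.
This is a contradiction.
The last assertion follows from Proposition~\ref{prop:definable}.
\end{proof}

Let $\mathcal L$ be the one-sorted language of valued fields, enlarged by constants for the elements of~$K$, the function symbols $\lambda_0,\dots,\lambda_{p-1}$, and for every~$d$ the root predicate
\[
 \exists y\ (y^d+x_1y^{d-1}+\dots+x_d=0).
\]

\begin{corollary}\label{cor:language}
Let $K$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Expand $\mathcal L$ by any family of predicates defined by existential formulas of valued fields, with parameters and with a bounded number of quantifiers.
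Then $K$ does not eliminate quantifiers in the resulting language.
\item[(ii)] If the valued field $K$ is model complete after naming constants, then it does not eliminate quantifiers in any expansion of $\mathcal L$ by finitely many definable predicates.
\end{enumerate}
\end{corollary}

\begin{proof}
If $n$ bounds the number of quantifiers in~(i), every quantifier free formula defines a set in~$\cB_n$.
So $S_{n+2}$ has no quantifier free definition.
Under the assumption of~(ii), each of the finitely many predicates is existentially definable and (i) applies.
\end{proof}

\section{Comparison with smaller residue fields}\label{sec:comparison}

We used the size of~$k$ in order to find generic points inside~$K$.
For projective families these points can be specialized.

By a \emph{projective family of dimension at most $n$} over a field~$F$ we mean a closed subscheme $Y\subseteq\A^m_F\times\PP^l_F$ whose fibers $Y_x$ over $\A^m_F$ have dimension at most~$n$.
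Its \emph{solubility locus} over an extension $L$ of~$F$ is
\[
 \{x\in L^m\mid Y_x(L)\ne\varnothing\}.
\]
For $L=k((t))$, the standard charts of $\PP^l$ exhibit this locus as a finite union of $n$-projections.
Already for $n=0$ these loci include the Zariski closed sets, the root predicates and, by~\eqref{eq:valuation}, the inequalities between valuations.

We recall Greenberg's theorem (\cite{Gre66}, Theorem~1).
Let $R$ be an excellent henselian discrete valuation ring with uniformizer~$t$, and consider a finite system of polynomial equations over~$R$.
Then for every $N$ there is $N'\ge N$ such that each solution modulo $t^{N'}$ is congruent modulo $t^N$ to a solution in~$R$.

\begin{lemma}\label{lem:specialization}
Let $k_1\subseteq k$ be algebraically closed fields of characteristic~$p$ and $K=k((t))$.
Let $F=k_1((t))$, or let $k_1=\bar\F_p$ and $F=\bigcup_q\F_q((t))$.
Let $Y_1,\dots,Y_r$ be projective families over $\A^m_F$.
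Then for every $x\in K^m$ there is $\bar x\in F^m$ with $\ell(\bar x)=\ell(x)$ such that for every~$i$
\[
 Y_{i,x}(K)\ne\varnothing\quad\Longleftrightarrow\quad Y_{i,\bar x}(F)\ne\varnothing .
\]
\end{lemma}

\begin{proof}
In both cases the valuation ring $R$ of~$F$ is an excellent henselian discrete valuation ring with completion $k_1[[t]]$.
Choose $e\ge0$ such that $u=t^ex$ lies in $\cO^m$.
We write the equations of the $Y_i$ in terms of~$u$, with coefficients in~$R$.
A rational point of a fiber is represented by an integral solution with one homogeneous coordinate equal to~$1$.

For each $i$ with $Y_{i,x}(K)\ne\varnothing$ we choose such a solution and set the corresponding coordinate equal to~$1$ in the equations.
Taken together, these equations form a system $\Sigma$ over~$R$, in unknowns $(u',y')$, which has a solution in~$\cO$ with $u'=u$.
To the remaining families we apply Greenberg's theorem over~$\cO$.
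It gives $N\ge e$ such that their fibers over~$u$ have no solution modulo $t^N$ with a coordinate equal to~$1$.
Let $N'\ge N$ be given by Greenberg's theorem for $\Sigma$ over~$R$.

Consider the set of tuples $(u',y')$ over $\cO/t^{N'}$ with the following three properties:
\begin{itemize}
\item they solve $\Sigma$ modulo $t^{N'}$;
\item the fibers of the remaining families over $u'$ have no solution in $\cO/t^N$ with a coordinate equal to~$1$;
\item $\ell(t^{-e}u')=\ell(x)$.
\end{itemize}
By Chevalley's theorem this is a constructible subset of an affine space over~$k$, defined over~$k_1$.
It is nonempty, so it has a point with coordinates in~$k_1$.
This point is congruent modulo $t^N$ to a solution $(\bar u,\bar y)$ of $\Sigma$ in~$R$.
The last two properties depend only on $u'$ modulo $t^N$.
Hence $\bar x=t^{-e}\bar u$ is as required.
\end{proof}

\begin{theorem}\label{thm:projective}
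Let $k_1$ be a perfect field of characteristic~$p$ and let $m\ge n+2$.
Let $\Phi(x)$ be a Boolean combination of conditions of the form ``$Y_{\tau(x)}$ has a rational point'', where $Y$ is a projective family of dimension at most~$n$ and $\tau$ is a tuple of $\lambda$-terms in $m$ variables, both over $k_1((t))$.
\begin{enumerate}
\item[(i)] If $k_1$ is algebraically closed, then $\Phi$ does not define $S_m$ over $k_1((t))$.
\item[(ii)] If $k_1$ is finite, there is a finite extension $k_2$ of~$k_1$ such that $\Phi$ does not define $S_m$ over $\F_q((t))$ for any finite field $\F_q\supseteq k_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Cartier operators and the level are compatible with extensions of the residue field.
As in the proof of Theorem~\ref{thm:main}, we substitute $x^{p^M}$ for~$x$ and use Lemmas~\ref{lem:terms} and~\ref{lem:frobenius}.
We may thus assume that $\Phi$ is a Boolean combination of the solubility loci of projective families $Y_1,\dots,Y_r$ of dimension at most~$n$ over~$\A^m$.

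Choose an uncountable algebraically closed field $k\supseteq k_1$ and set $K=k((t))$.
Proposition~\ref{prop:pair}, applied to the charts of the $Y_i$, gives $x,x'\in K^m$ with $\ell(x')=\ell(x)+1$ which lie in the same solubility loci over~$K$.
Put $F=k_1((t))$ in case~(i) and $F=\bigcup_q\F_q((t))$ in case~(ii).
By Lemma~\ref{lem:specialization} there are $\bar x,\bar x'\in F^m$ with the same two properties over~$F$.
Exactly one of them belongs to $S_m$, but $\Phi$ does not distinguish them.
This proves~(i).

In case~(ii) we choose an $F$-point in each of the fibers $Y_{i,\bar x}$ and $Y_{i,\bar x'}$ that has one.
These points, as well as $\bar x$ and $\bar x'$, are defined over $k_2((t))$ for some finite extension $k_2$ of~$k_1$.
The other fibers have no point over any subfield of~$F$.
Hence $\Phi$ takes the same truth value at $\bar x$ and $\bar x'$ over $\F_q((t))$ whenever $\F_q\supseteq k_2$.
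\end{proof}

\begin{thebibliography}{DDF21}

\bibitem[AB26]{AB26}
S.~Anscombe and B.~Boissonneau, \emph{Elimination results for tame fields with finite residue fields}, arXiv:2604.26129.

\bibitem[ADF23]{ADF23}
S.~Anscombe, P.~Dittmann and A.~Fehm, \emph{Axiomatizing the existential theory of $\F_q((t))$}, Algebra Number Theory \textbf{17} (2023), 2013--2032.

\bibitem[AF16]{AF16}
S.~Anscombe and A.~Fehm, \emph{The existential theory of equicharacteristic henselian valued fields}, Algebra Number Theory \textbf{10} (2016), 665--683.

\bibitem[CU26]{CU26}
P.~Cubides Kovacsics and S.~Uribe Rinc\'on, \emph{A Nullstellensatz for the field of complex Laurent series}, arXiv:2610.14417.

\bibitem[DDF21]{DDF21}
N.~Daans, P.~Dittmann and A.~Fehm, \emph{Existential rank and essential dimension of diophantine sets}, arXiv:2102.06941.

\bibitem[DS03]{DS03}
J.~Denef and H.~Schoutens, \emph{On the decidability of the existential theory of $\F_p[[t]]$}, in: Valuation theory and its applications, Vol.~II, Fields Inst. Commun. \textbf{33}, Amer. Math. Soc., 2003, 43--60.

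\bibitem[DK02]{DK02}
L.~van den Dries and F.-V.~Kuhlmann, \emph{Images of additive polynomials in $\F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002), 71--79.

\bibitem[Gre66]{Gre66}
M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[Hon16]{Hon16}
J.~Hong, \emph{Separably closed valued fields: quantifier elimination}, J. Symb. Log. \textbf{81} (2016), 887--900.

\bibitem[Kuh01]{Kuh01}
F.-V.~Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. \textbf{66} (2001), 771--791.

\bibitem[Kuh16]{Kuh16}
F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. \textbf{719} (2016), 1--43.

\bibitem[Mac76]{Mac76}
A.~Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symb. Log. \textbf{41} (1976), 605--610.

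\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Roh03]{Roh03}
T.~Rohwer, \emph{Valued difference fields as modules over twisted polynomial rings}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.

\bibitem[Spr98]{Spr98}
T.~A.~Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
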